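\documentclass[12pt]{amsart}
\usepackage[letterpaper,margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[An explicit minimizer with branch points]{An Explicit Minimizer with Branch Points for the Two-Phase Free Boundary Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of David, Engelstein, Smit Vega Garcia and Toro that a minimizer of the Alt-Caffarelli-Friedman functional can have branch points, and a pool of zeroes, away from the fixed boundary. We write the minimizer down using one conformal map and check that it minimizes by completing a square. No existence or regularity theory for free boundaries is needed.
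\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

In this paper we exhibit a two-phase minimizer whose free boundaries separate, enclose a region where the minimizer vanishes, and then merge again. The energy is that of Alt, Caffarelli and Friedman \cite{ACF} with weights $\lambda_+=\lambda_-=1$, namely
\begin{equation}\label{e:J}
J_\Omega(u)=\int_\Omega|\nabla u|^2+|\{u\neq0\}\cap\Omega|,
\end{equation}
where $\Omega$ is a bounded Lipschitz domain. We call $u\in W^{1,2}(\Omega)$ a \emph{minimizer} if $J_\Omega(u)\le J_\Omega(v)$ for every $v\in W^{1,2}(\Omega)$ with the same trace on $\partial\Omega$.

A continuous $u$ has two free boundaries, $\Gamma^\pm=\Omega\cap\partial\{\pm u>0\}$. Its two-phase points, one-phase points and \emph{branch points} are, respectively,
\[
\Gamma_{\mathrm{TP}}=\Gamma^+\cap\Gamma^-,\qquad
\Gamma_{\mathrm{OP}}=(\Gamma^+\cup\Gamma^-)\setminus\Gamma_{\mathrm{TP}},\qquad
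\Gamma_{\mathrm{BP}}=\Gamma_{\mathrm{TP}}\cap\overline{\Gamma_{\mathrm{OP}}}.
\]
De Philippis, Spolaor and Velichkov \cite{DSV} proved that the free boundaries of a minimizer are regular near branch points. That such points occur at all was shown afterwards by David, Engelstein, Smit Vega Garcia and Toro. We reprove their result.

\begin{theorem}[Main Theorem; {\cite[Theorems 1.2 and 4.1]{DEST}}]\label{t:main}
There are a domain $\Omega\subset\R^2$ and a minimizer $u$ of $J_\Omega$ with $\Gamma_{\mathrm{BP}}\neq\emptyset$. Moreover, $u$ has a pool of zeroes $\mathcal O$ with $\overline{\mathcal O}\subset\subset\Omega$. The boundary of $\mathcal O$ lies in $\Gamma^+\cup\Gamma^-$, and it contains one-phase points of $\Gamma^+$, one-phase points of $\Gamma^-$, and branch points.
\end{theorem}

Here a \emph{pool of zeroes} is a nonempty connected component of the interior of $\{u=0\}$. This is its meaning in \cite[Theorem 4.1]{DEST} and its proof, where the main theorem of that paper is made precise. (There, as here, the closed set $\{u=0\}$ separates the top of a rectangle from the bottom, so it reaches the sides.)

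Our example lives in $\Omega=(-2,2)\times(-1,1)$ and has exactly two branch points; see Figure~\ref{f:pool}. Besides calculus, the proof uses only the basic properties of Sobolev functions listed in Section~\ref{s:proof}.

\subsection{Comparison with Earlier Work}

The proof in \cite{DEST} starts from an unknown minimizer in a long rectangle and compares it with the one-dimensional minimizers on vertical slices. Locating its free boundary takes uniform Lipschitz and non-degeneracy estimates, the regularity theorem of \cite{DSV}, and the $A_\infty$ property of harmonic measure. We start instead from a function whose free boundary is known, so that only minimality has to be proved. We also integrate along vertical slices, but the horizontal derivative, which is an error term in \cite{DEST}, is accounted for exactly.

Our function comes from the classical hodograph method. The closest construction is that of De Philippis, Spolaor and Velichkov \cite[Theorems 1.4 and 1.8]{DSVconf}, who used conformal maps and reflection to produce solutions of the Euler-Lagrange equations with a cusp. As noted in \cite[Remark 1.3]{DEST}, that construction does not say whether the solutions minimize. We choose the map so that two cusps close up into a pool, and we prove minimality.

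The minimality proof is a calibration in the sense of Weierstrass, built from vertical translates of the solution. This idea is well known; see \cite{AAC} for monotone solutions of semilinear equations and \cite{ABD} for free discontinuity problems. For the one-phase problem, Engelstein, Fern\'andez-Real and Yu \cite{EFY} showed that solutions with graphical free boundary minimize, by a sliding argument that relies on boundary regularity theory. The potential $A$ below also appears, up to a linear change, as a coordinate in the Weierstrass representation of Traizet \cite{Tr}. Ferreri, Spolaor and Velichkov \cite{FSV} recently used that representation to show that planar branch points are isolated. None of these results is used in the proof.

\section{A Conformal Map and Its Level Curves}\label{s:map}

We will describe $u$ in the upper half-plane through its level curves $\{u=t\}=\{y=h(x,t)\}$. The goal of this section is to construct $h$, along with the pair $(P,Q)$ that will be the gradient of $u$ at $(x,h(x,t))$. In the next lemma, (2) expresses that $u$ is harmonic where it is positive, and (4) is the free boundary condition.

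\begin{lemma}\label{l:data}
Let $R=[-2,2]\times[0,2]$, with coordinates $(x,t)$. There are $h,A\in C^1(R)$ and $P,Q\in C(R)$, with $Q>0$, and a number $b\in(0,2)$ such that:
\begin{enumerate}
\item $h_x=-P/Q$, $h_t=1/Q$, and $|h(x,t)-t|<1$;
\item $A_x=P^2+Q^2$ and $A_t=-2P$;
\item $\eta(x):=h(x,0)$ is positive for $x\in(-1,b)$ and zero for all other $x$;
\item $P(x,0)^2+Q(x,0)^2\ge1$, with equality where $\eta(x)>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
On $S=\{\zeta=s+it : |s|\le3,\ 0\le t\le2\}\subset\mathbb C$ define
\begin{equation}\label{e:gF}
g(\zeta)=\frac{\zeta\sqrt{\zeta-1}\sqrt{\zeta+1}}{100},\qquad
F(\zeta)=-1+\int_{-1}^{\zeta}e^{-g(w)}\,dw,
\end{equation}
where each square root has argument in $[0,\pi/2]$ and we integrate along a segment. Then $g$ is continuous on $S$ and holomorphic inside, so $F\in C^1(S)$ and $F'=e^{-g}$. On the real axis,
\begin{equation}\label{e:real}
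100\,g(s)=\begin{cases} is\sqrt{1-s^2}&\text{if }|s|\le1,\\ |s|\sqrt{s^2-1}&\text{if }|s|\ge1.\end{cases}
\end{equation}
On $S$ we have $|\zeta|^2\le13$, so $|g|<0.14$ and $|e^{\pm g}-1|<1/5$. Since also $|\zeta+1|<5$, we get
\begin{equation}\label{e:close}
\re e^{\pm g}>0\quad\text{and}\quad|F(\zeta)-\zeta|<1\quad\text{on }S.
\end{equation}

By \eqref{e:close}, for each $t$ the function $s\mapsto\re F(s+it)$ has positive derivative and runs from below $-2$ to above $2$. Hence for $(x,t)\in R$ there is a unique $\zeta=\zeta(x,t)\in S$ with $\re F(\zeta)=x$ and $\im\zeta=t$. It is a $C^1$ function on $R$, because it inverts an injective $C^1$ map on $S$ whose Jacobian $\re F'$ is positive up to the boundary. With this $\zeta$, define the real functions $h,P,Q,A$ by
\[
x+ih=F(\zeta),\qquad Q+iP=e^{g(\zeta)},\qquad A=\re\int_{-1}^{\zeta}e^{g(w)}\,dw.
\]
By \eqref{e:close}, $Q>0$ and $|h-t|<1$.

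Differentiating the first formula gives $d\zeta=(Q+iP)(dx+i\,dh)$. The imaginary part of this identity is $dt=P\,dx+Q\,dh$, which proves (1). Then (2) follows from
\[
dA=\re\big[(Q+iP)^2(dx+i\,dh)\big]=(Q^2-P^2)\,dx-2PQ\,dh=(P^2+Q^2)\,dx-2P\,dt.
\]

Now let $t=0$, so that $\zeta=s$ is real. By \eqref{e:real}, $\im F'(s)$ vanishes for $|s|\ge1$ and equals $-\sin(s\sqrt{1-s^2}/100)$ for $|s|\le1$. It is therefore odd, and positive on $(-1,0)$. As $F(-1)=-1$, it follows that $\im F(s)$ is positive for $|s|<1$ and zero otherwise. This is (3), with $b=\re F(1)$, which lies in $(0,2)$ by \eqref{e:close}. Finally, $P^2+Q^2=e^{2\re g(s)}$ is at least $1$ by \eqref{e:real}, and equals $1$ for $|s|<1$. This is (4).
\end{proof}

\section{The Candidate and Its Zero Set}\label{s:candidate}

From now on $\Omega=(-2,2)\times(-1,1)$. In this section we define $u$ and check that it has the geometry required by Theorem~\ref{t:main}.

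By Lemma~\ref{l:data}, the function $t\mapsto h(x,t)$ increases strictly from $\eta(x)\in[0,1)$ to $h(x,2)>1$. We may thus define $u:\overline\Omega\to(-2,2)$ by
\begin{equation}\label{e:u}
u(x,y)=\begin{cases}0&\text{if }|y|\le\eta(x),\\ \pm t&\text{if }y=\pm h(x,t)\text{ with }t>0.\end{cases}
\end{equation}
The map $(x,t)\mapsto(x,h(x,t))$ is a homeomorphism of $R$ onto its image, so $u$ is continuous. Where $u\neq0$ we have $h(x,|u|)=|y|$, and the implicit function theorem with Lemma~\ref{l:data}(1) gives
\begin{equation}\label{e:grad}
\partial_x|u|=P(x,|u|),\qquad\partial_yu=Q(x,|u|)\qquad\text{in }\Omega\cap\{u\neq0\}.
\end{equation}
Being continuous, with bounded gradient off its zero set, $u$ is Lipschitz. In particular $u\in W^{1,2}(\Omega)$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.9]
\draw[thick] (-2,-1) rectangle (2,1);
\draw[thick,blue] (-2,0)--(-1,0);
\draw[thick,blue] (1,0)--(2,0);
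\filldraw[thick,draw=blue,fill=blue!15] plot[variable=\t,domain=0:360,samples=121]
  ({cos(\t)},{0.3*sin(\t)*sin(\t)*sin(\t)});
\fill (-1,0) circle (0.025);
\fill (1,0) circle (0.025);
\node[below] at (-1.1,0) {\small $(-1,0)$};
\node[below] at (1.1,0) {\small $(b,0)$};
\node at (0,0) {$\mathcal O$};
\node at (0,0.65) {$u>0$};
\node at (0,-0.65) {$u<0$};
\end{tikzpicture}
\caption{The pool and its two branch points (not to scale).}
\label{f:pool}
\end{figure}

\begin{lemma}\label{l:pool}
The branch points of $u$ are $(-1,0)$ and $(b,0)$. The set $\mathcal O=\{(x,y)\in\Omega:|y|<\eta(x)\}$ is a pool of zeroes with all the properties listed in Theorem~\ref{t:main}.
\end{lemma}

\begin{proof}
We have $\{\pm u>0\}=\{\pm y>\eta(x)\}$, so $\Gamma^\pm$ is the graph of $\pm\eta$ over $(-2,2)$. By Lemma~\ref{l:data}(3), the points of these graphs with $-1<x<b$ are one-phase points, and all the others are two-phase points. This identifies the branch points.

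The set $\mathcal O$ is the interior of $\{u=0\}$. It is connected, since each of its points is joined by a vertical segment to $(-1,b)\times\{0\}\subset\mathcal O$. Its closure lies in $\Omega$, since $b<2$ and $\eta<1$. Its boundary consists of the two one-phase arcs and the two branch points.
\end{proof}

\section{The Proof of Theorem \ref{t:main}: Completing the Square}\label{s:proof}

It remains to show that $u$ is a minimizer. We use the following standard facts about a function $v\in W^{1,2}(\Omega)$; see \cite[Chapter 4]{EG}. We have $\nabla v=0$ a.e.\ on $\{v=0\}$. The truncations of $v$ and the function $|v|$ belong to $W^{1,2}(\Omega)$, and $(\partial_x|v|)^2=(\partial_xv)^2$ a.e. Finally, a representative of $v$ is absolutely continuous on almost every horizontal and vertical segment across $\Omega$, with endpoint values given by its trace.

For $v\in W^{1,2}(\Omega)$ with $|v|\le2$, we measure the failure of \eqref{e:grad} by
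\[
E_v=\big(\partial_x|v|-P(x,|v|)\big)^2+\big(\partial_yv-Q(x,|v|)\big)^2.
\]

\begin{lemma}\label{l:identity}
There is a constant $K$ such that every $v\in W^{1,2}(\Omega)$ with $|v|\le2$ and with the same trace as $u$ satisfies
\begin{equation}\label{e:identity}
J_\Omega(v)=K+\int_\Omega\big(E_v-\chi_{\{v=0\}}\big).
\end{equation}
\end{lemma}

We first explain why this identity finishes the proof.

\begin{proof}[Proof of Theorem \ref{t:main}, assuming Lemma \ref{l:identity}]
Let $v\in W^{1,2}(\Omega)$ have the same trace as $u$. Truncating $v$ at $\pm2$ preserves its trace and does not increase $J_\Omega$, so we may assume $|v|\le2$. Almost everywhere on $\{v=0\}$ we have $\nabla v=0$, and hence, by Lemma~\ref{l:data}(4),
\begin{equation}\label{e:zero}
E_v=P(x,0)^2+Q(x,0)^2\ge1.
\end{equation}
Elsewhere $E_v\ge0$. The integrand in \eqref{e:identity} is thus nonnegative, and $J_\Omega(v)\ge K$.

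For $v=u$ the integrand vanishes almost everywhere. Indeed, $E_u=0$ on $\{u\neq0\}$ by \eqref{e:grad}. At a point of $\{u=0\}$ off the line $\{y=0\}$ we have $\eta(x)\ge|y|>0$, so equality holds in \eqref{e:zero}. Hence $J_\Omega(u)=K\le J_\Omega(v)$, and $u$ is a minimizer. Lemma~\ref{l:pool} gives the rest of the theorem.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:identity}]
Write $P,Q$ for their values at $(x,|v|)$. By Lemma~\ref{l:data}(2) and the chain rule,
\[
\partial_x\big[A(x,|v|)\big]=P^2+Q^2-2P\,\partial_x|v|.
\]
Expanding the squares in $E_v$, we obtain, almost everywhere,
\begin{equation}\label{e:square}
|\nabla v|^2=E_v+2Q\,\partial_yv-\partial_x\big[A(x,|v|)\big].
\end{equation}
The integrals of the last two terms depend only on the trace of $v$. Indeed, for almost every $x$ and almost every $y$, respectively,
\begin{align*}
\int_{-1}^1Q(x,|v|)\,\partial_yv\,dy&=\int_{u(x,-1)}^{u(x,1)}Q(x,|r|)\,dr,\\
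\int_{-2}^2\partial_x\big[A(x,|v|)\big]\,dx&=A\big(2,|u(2,y)|\big)-A\big(-2,|u(-2,y)|\big).
\end{align*}
Integrating \eqref{e:square} over $\Omega$ and adding $|\{v\neq0\}|=|\Omega|-|\{v=0\}|$ gives \eqref{e:identity}.
\end{proof}

\begin{remark}\label{r:rates}
The construction also prescribes the rate at which the free boundaries separate. For an integer $k\ge0$, multiply $g$ by $(\zeta^2-1)^{2k}/14^{2k}$. This factor has modulus at most $1$ on $S$, and on the real axis it is even and positive away from $\pm1$. The proof therefore goes through unchanged. Now $\im F'(s)$ is comparable to $(s+1)^{2k+1/2}$ as $s\downarrow-1$, so $\eta(x)$ is comparable to $(x+1)^{2k+3/2}$ as $x\downarrow-1$. Thus each of the exponents $3/2,7/2,11/2,\dots$ obtained for critical points in \cite[Theorem 1.8]{DSVconf} is attained by a minimizer.
\end{remark}

\begin{remark}\label{r:higher}
For $n\ge3$, the function $U(x,y,z)=u(x,y)$ is a minimizer in $\Omega\times(0,1)^{n-2}$, because almost every $z$-slice of a competitor for $U$ is a competitor for $u$. Interior branch points therefore occur in every dimension. The pool of $U$ is a cylinder and reaches the fixed boundary, so this product does not replace the rotationally symmetric construction in $\R^3$ outlined in \cite[Remark 4.5]{DEST}.
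\end{remark}

\end{document}
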